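\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\begin{document}

\title{\textbf{The sharp time scale of averaging for a piston in one dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A piston of mass $M$ separates two ideal gases of bounded total mass in an interval. Its motion is known to follow a periodic averaged motion for times of order $M^{1/2}$. We prove that the largest possible deviation up to time $t\ge M^{1/2}$ is of exact order $\min\{1,\,t/M+t^2/M^{5/3}\}$. The estimate is uniform in the number, masses and velocities of the gas particles. In this class, averaging is therefore uniformly valid if and only if $t=o(M^{5/6})$. We also show that, away from mechanical equilibrium, there is no damping and no net heat exchange for times $o(M^{7/6})$.
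\end{abstract}

\section{Introduction}

Place a point of mass $M\gg1$, the piston, in the unit interval, with finitely many light particles on each side. The light particles pass through one another, and they collide elastically with the piston and with the ends of the interval. This is the simplest mechanical model of the adiabatic piston \cite{GL}. The physical questions are how long the piston oscillates and when it begins to conduct heat.

Sinai \cite{Si} found that, as $M\to\infty$ with bounded energy, the piston oscillates periodically in an effective potential well; see also Neishtadt and Sinai \cite{NS}. Wright \cite[Theorem 2.1]{W}, and independently Gorelyshev and Neishtadt \cite{GN}, proved that the error of this description is $O(M^{-1/2})$ for times $O(M^{1/2})$, for a fixed collection of particles whose speeds lie in a compact subset of $(0,\infty)$. This covers a bounded number of oscillations, and it is the strongest result on this question that we know. Wright also treated smoothed collisions \cite{W} and containers in two and three dimensions \cite{W2}, on the same time scale. Chernov, Lebowitz and Sinai \cite{CLS} studied a different regime, in which the gas is much heavier than the piston.

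This paper determines the worst-case error at all later times, up to constant factors. We allow any number of particles, with arbitrary masses and speeds, as long as their total mass and energy are bounded. The approximation then breaks down at times of order $M^{5/6}$, after about $M^{1/3}$ oscillations.

Our starting point is a quantity that is exactly conserved when there is a single gas particle. It is the angular momentum in Galperin's wedge billiard \cite{Ga}. Skinner and Neishtadt \cite{SN} discuss it as an exact adiabatic invariant, and it plays the role of the improved action of \cite{GN}. With several particles, its changes are sums of the kind that occur in lattice point counting, and van der Corput's method gives the upper bound. The lower bound combines two classical mechanisms: the jump of an adiabatic invariant at a resonance \cite{LM}, and fast drift along a resonance where Nekhoroshev's steepness degenerates \cite{Ne}. The main difficulty is to show that the other resonances do not interrupt the drift. For this we use mean square estimates over translations, an idea due to Kendall \cite{Ke}.

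\section{Statement of results}

\subsection{The piston problem and the averaged equation}

Let $\e=M^{-1/2}$, and let $\tau=\e t$ be the slow time. The piston has position $X$ and velocity $dX/dt=\e W$. Gas particle $j$ has mass $m_j$ and speed $s_j$. Put $X_j=X$, $\iota_j=1$ if it is on the left, and $X_j=1-X$, $\iota_j=-1$ if it is on the right. We number the particles so that particle $1$ is on the left and particle $2$ is on the right. Let $E_1,E_2$ be the total kinetic energies of the left and right gases. The energy $\mathcal E=W^2/2+E_1+E_2$ is conserved.

Almost every initial condition leads only to binary collisions. We also allow multiple collisions, resolved into finitely many binary ones in any order.

The slow variables are $h=(X,W,s_1,s_2,\dots)$, and we measure them in the norm
\[
\|h\|^2=X^2+W^2+\sum_j m_js_j^2 .
\]
For $A=(A_1,A_2)$ set
\[
U_A(X)=\frac{A_1}{2X^2}+\frac{A_2}{2(1-X)^2}.
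\]
Sinai's averaged motion $\bar h(\tau)$ has $\bar h(0)=h(0)$ and is given by
\begin{equation}\label{avg}
\frac{d\bar X}{d\tau}=\bar W,\qquad \frac{d\bar W}{d\tau}=-U_{\bar A}'(\bar X),\qquad \bar s_j=\frac{s_j(0)X_j(0)}{\bar X_j},
\end{equation}
where $\bar A_i=2E_i(0)X_i(0)^2$.

\subsection{Main results}

Fix $0<\kappa\le1/5$. Call a motion \emph{admissible} if
\[
\sum_j m_j\le1/\kappa,\qquad \mathcal E\le1/\kappa,\qquad X_i(0)\ge\kappa,\quad E_i(0)\ge\kappa\quad(i=1,2).
\]
Let $\mathcal D(M,t)$ be the supremum of $\|h(t')-\bar h(\e t')\|$ over $0\le t'\le t$, over all numbers and masses of gas particles, and over all admissible motions.

\begin{thm}\label{main}
There are $c,C,M_0>0$, depending only on $\kappa$, such that for $M\ge M_0$ and $t\ge M^{1/2}$,
\[
c\min\Bigl\{1,\frac tM+\frac{t^2}{M^{5/3}}\Bigr\}\le\mathcal D(M,t)\le C\min\Bigl\{1,\frac tM+\frac{t^2}{M^{5/3}}\Bigr\}.
\]
In particular, $\mathcal D(M,t_M)\to0$ as $M\to\infty$ if and only if $t_M=o(M^{5/6})$.
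\end{thm}

The shape of the oscillation survives longer than its phase.

\begin{thm}\label{heat}
Suppose that an admissible motion satisfies $|W|+|E_1/X_1-E_2/X_2|\ge\kappa$ at $t=0$. Then for $M\ge M_0(\kappa)$, $t\ge0$ and $i=1,2$,
\[
\bigl|E_i(t)X_i(t)^2-E_i(0)X_i(0)^2\bigr|\le C(\kappa)\bigl(M^{-1/2}+tM^{-7/6}\bigr).
\]
\end{thm}

\subsection{Applications and scope}

For a fixed gas and $t=O(M^{1/2})$, Theorem \ref{main} gives the theorem of \cite{W,GN}. Dividing all masses by the same number does not change the trajectories. The upper bounds therefore apply to $n$ particles of unit mass, with energy of order $n$ on each side and $O(n)$ in total, after replacing $M$ by $M/n$. This permits any $n=o(M)$.

By Theorem \ref{heat} and conservation of energy, $(X,W,E_1,E_2)$ stays within $o(1)$ of the closed averaged orbit for $t=o(M^{7/6})$. In particular, such a system does not begin to equilibrate on the time scale $M$.

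We prove the lower bound $t/M$, for $t\le M^{2/3}$, for every fixed gas. The lower bound $t^2/M^{5/3}$ uses four particles whose masses depend on $M$, two of them tending to zero. We do not claim that $M^{5/6}$ is the exact threshold for each fixed choice of masses, and we do not treat smoothed collisions.

\section{Preparatory material}

From now on time means slow time, $\e$ is small, and
\[
\eta=\e^{1/3},\qquad e(x)=e^{2\pi ix},\qquad \psi(x)=x-\lfloor x\rfloor-\tfrac12 .
\]
In this notation the error in Theorem \ref{main} is $\min\{1,\e\tau+\eta^4\tau^2\}$. In this section and the next, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\kappa$. We write $\Delta$ for an increment, $\Var$ for total variation, and $\|g\|_{BV}=\sup|g|+\Var g$.

\subsection{Exact equations of motion}

Let $y_j\in[-X_j,X_j]$ be the distance from particle $j$ to its wall, with a sign that is reversed at each of its collisions. Thus $y_j$ passes linearly through $0$ and jumps between $\pm X_j$ at the piston. Define
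\[
L_j=X_j\frac{dy_j}{dt}-y_j\frac{dX_j}{dt},\qquad \psi_j=\frac{y_j}{2X_j},\qquad \omega_j=\frac{L_j}{2X_j^2},\qquad \mu_j=\frac{m_j}{1+\e^2m_j}.
\]
The quantity $L_j$ is constant in free flight. It is also unchanged when particle $j$ hits the piston, because the relative velocity is reversed. That collision increases $dX_j/dt$ by $2\e^2\mu_j|L_j|/X_j$.

Between collisions $d\psi_j=\e^{-1}\omega_j\,d\tau$. So there is a continuous phase $\varphi_j$ with $d\varphi_j=\e^{-1}\omega_j\,d\tau$ such that $N_j=\varphi_j-\psi_j-\frac12$ is an integer. We have $\psi_j=\psi(\varphi_j)$, except that $\psi_j=\pm\frac12$ when $\varphi_j\in\mathbb Z$. The integer $N_j$ counts collisions with the piston, with the sign of $L_j$, so $L_j\,dN_j\ge0$. The collision law becomes
\begin{equation}\label{exact}
dW=2\e\sum_i\iota_i\mu_i\frac{L_i}{X_i}\,dN_i,\qquad
dL_j=-4\e^2\sum_{i\ne j}\iota_i\iota_j\mu_iL_i\frac{X_j}{X_i}\,\psi_j\,dN_i .
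\end{equation}
Jumps at the same instant are taken one after another. Since $\psi_j^2$ is continuous and $L_j\psi_j\,d\tau=\e X_j^2\,d(\psi_j^2)$, on bounded time intervals we have
\begin{equation}\label{ibp}
\Bigl|\int gL_j\psi_j\,d\tau\Bigr|\lesssim\e\|g\|_{BV}.
\end{equation}

Introduce the corrected slow variables $z=(X,P,A_1,A_2)$, where
\[
P=W+2\e\sum_j\iota_j\mu_j\frac{L_j\psi_j}{X_j},\qquad A_1=\sum_{\iota_j=1}\mu_jL_j^2,\qquad A_2=\sum_{\iota_j=-1}\mu_jL_j^2 .
\]
The bounds on mass and energy give $\sum\mu_j(1+L_j^2)\lesssim1$ and
\begin{equation}\label{close}
|L_j|=s_jX_j+O(\e),\qquad A_i=2E_iX_i^2+O(\e).
\end{equation}
Also $P=W+O(\e)$ whenever $X_1,X_2\gtrsim1$.

\begin{lem}\label{basic}
On a time interval of length $\ell\lesssim1$ on which $X_1,X_2\gtrsim1$,
\begin{gather}
\Var W\lesssim\ell+\e,\qquad \Var L_j\lesssim\e(\ell+\e),\label{var}\\
\Delta X=\int P\,d\tau+O(\e^2),\qquad \Delta P=-\int U_A'(X)\,d\tau+O(\e^2),\label{near}
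\end{gather}
and $P^2/2+U_A(X)=\mathcal E+O(\e^2)$.
\end{lem}

\begin{proof}
Let the interval start at $0$. Writing $dN_j=d\varphi_j-d\psi_j$ and integrating by parts gives
\begin{equation}\label{count}
\int L_j\,dN_j\lesssim\e^{-1}\int L_j^2\,d\tau+|L_j(0)|+\Var L_j .
\end{equation}
By \eqref{exact}, $\Var L_j\le\e\Var W$. Hence $\Var W\lesssim\ell+\e+\e^2\Var W$, which proves \eqref{var}. The formula for $\Delta X$ follows from \eqref{ibp}. Next,
\[
dP=-U_A'(X)\,d\tau+2\e\sum_j\iota_j\mu_j\psi_j\Bigl(\frac{dL_j}{X_j}-\frac{\iota_jWL_j}{X_j^2}\,d\tau\Bigr),
\]
and the last term integrates to $O(\e^2)$ by \eqref{var} and \eqref{ibp}. The energy formula follows by squaring $dy_j/dt=L_j/X_j+2\e\iota_j\psi_jW$.
\end{proof}

\subsection{The averaged flow}\label{flow}

Let $\Phi^\tau$ be the flow of $X'=P$, $P'=-U_A'(X)$, $A'=0$. We use it on compact subsets of $(0,1)\times\mathbb R\times(0,\infty)^2$. Since $U_A''>0$, there is an analytic coordinate $q$ with $U_A(X)-\min U_A=q^2/2$ and $X_q>0$. Write $(q,P)=a(\sin\vartheta,\cos\vartheta)$. The \emph{amplitude} $a=a(z)$ is conserved, and $\vartheta'=1/X_q\asymp1$. The period and the enclosed area are
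\[
T=\int_0^{2\pi}X_q(a\sin\vartheta,A)\,d\vartheta,\qquad S=a^2\int_0^{2\pi}X_q(a\sin\vartheta,A)\cos^2\vartheta\,d\vartheta .
\]
Both are even in $a$. They are therefore analytic in the energy and $A$, including at $a=0$.

\begin{lem}\label{lip}
For $\tau\ge0$, $\ |\Phi^\tau z-\Phi^\tau z'|\lesssim(1+a(z)\tau)|z-z'|$.
\end{lem}

\begin{proof}
Write $\tau=kT(z')+\tau'$ with $0\le\tau'<T(z')$. Then $\Phi^\tau z'=\Phi^{\tau'}z'$ and $\Phi^\tau z=\Phi^{\tau'+k(T(z')-T(z))}z$. The orbit of $z$ has speed $O(a(z))$, and $T$ is Lipschitz.
\end{proof}

\subsection{Some estimates for oscillating sums}

We use van der Corput's first and second derivative tests \cite[Ch.~VIII]{St}: if $f'$ is monotone on an interval, then
\begin{equation}\label{tests}
\Bigl|\int g\,e(f)\Bigr|\lesssim\|g\|_{BV}\min\bigl\{(\inf|f'|)^{-1},(\inf|f''|)^{-1/2}\bigr\}.
\end{equation}
We also need his lattice point estimate, in a form that assumes no smoothness.

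\begin{lem}\label{vdc}
If the second differences of $f(1),\dots,f(N)$ have constant sign and size $\asymp\Lambda$, then $|\sum\psi(f(k))|\lesssim N\Lambda^{1/3}+\Lambda^{-1/2}$. Either value $\pm\frac12$ may be used for $\psi$ at integers.
\end{lem}

\begin{proof}
Assume $\Lambda<1$. The Kusmin--Landau inequality \cite[Ch.~2]{GK} bounds an exponential sum by $O(1/\delta)$ if the first differences of its phase are monotone and lie in $[n+\delta,n+1-\delta]$ for an integer $n$. The differences of $mf$ meet $O(Nm\Lambda+1)$ unit intervals. Taking $\delta=(m\Lambda)^{1/2}$ and estimating the remaining terms trivially gives $|\sum e(mf(k))|\lesssim N(m\Lambda)^{1/2}+(m\Lambda)^{-1/2}$. By the Erd\H os--Tur\'an and Koksma inequalities \cite[Ch.~2]{KN}, both $|\sum\psi(f(k))|$ and the number of integer values $f(k)$ are
\[
\lesssim \frac NH+\sum_{1\le m\le H}\frac1m\Bigl|\sum_k e(mf(k))\Bigr| .
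\]
Take $H=\lfloor\Lambda^{-1/3}\rfloor$.
\end{proof}

For a sequence $u=(u_0,\dots,u_{N-1})$ define the norm
\[
[u]=\Bigl|\sum_{k<N}u_k\Bigr|+\Bigl(\frac1N\sum_{n\le N}\Bigl|\sum_{k<n}u_k\Bigr|^2\Bigr)^{1/2}.
\]
If the indices are partitioned into intervals $I$, then $[u]\le2\sum_I[u|_I]$. If $w_k=O(1)$ and $w_{k+1}-w_k=O(1/N)$, summation by parts gives $|\sum w_ku_k|\lesssim[u]$. The next lemma lets us perturb a random sum in a way that depends on the sample point.

\begin{lem}\label{stable}
Let $g_k(\delta)$, $0\le k<N$, be random smooth functions of at most four real variables. Suppose that
\[
\E\Bigl|\sum_{k<n}\partial^\nu g_k(\delta)\Bigr|^2\le b^{-2|\nu|}V\qquad(n\le N,\ |\nu|\le4,\ |\delta|\le b).
\]
Then there is a random variable $\Psi$ with $\E\Psi^2\lesssim V$ such that $[g_k(\delta_k)]\le\Psi$ for every sequence satisfying
$|\delta_0|+\bigl(N\sum_{0<k<N}|\delta_k-\delta_{k-1}|^2\bigr)^{1/2}\le b$.
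\end{lem}

\begin{proof}
Let $R_n=\sum_{k<n}g_k$ and $R_n^*=\sup_{|\delta|\le b}(|R_n|+b|\nabla R_n|)$. Sobolev's inequality gives $\E(R_n^*)^2\lesssim V$. All $|\delta_k|\le b$, and
\[
\sum_{k<n}g_k(\delta_k)=R_n(\delta_{n-1})+\sum_{0<k<n}\bigl(R_k(\delta_{k-1})-R_k(\delta_k)\bigr).
\]
By Cauchy--Schwarz we may take $\Psi=R_N^*+3(N^{-1}\sum_{n\le N}(R_n^*)^2)^{1/2}$.
\end{proof}

\section{Proof of the upper bounds}\label{upper}

In Steps 1 and 2 we work on a time interval of bounded length on which $X_i,A_i\gtrsim1$. Let $a$ and $\lambda_j$ be the values of $a(z)$ and $L_j$ at its beginning. After changing the sign of $y_j$ if necessary, $\lambda_j\ge0$. By \eqref{var}, $L_j=\lambda_j+O(\e)$. Call particle $j$ \emph{moderate} if $\eta\le\lambda_j\le1/\eta$, and put
\[
\Pi_{ij}=(1+\lambda_i^2)(1+\lambda_j^2)\,\eta^{-2}/a .
\]

\paragraph{Step 1: Two particles on opposite sides.}

\begin{lem}\label{pair}
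Let $i,j$ be moderate and on opposite sides, and let $C_0$ be a large constant. On a subinterval of length $\ell$ on which $|W|\asymp r$, $|W|\ge C_0\eta$ and $W$ has constant sign,
\begin{equation}\label{local}
\Bigl|\int\psi_j\,dN_i\Bigr|\lesssim\ell(\lambda_i\lambda_j)^{1/3}\eta^{-2}+\lambda_i(\lambda_j\e r)^{-1/2}+1 .
\end{equation}
On any subinterval, $\lambda_i\lambda_j|\int g\psi_j\,dN_i|\lesssim\Pi_{ij}\|g\|_{BV}$.
\end{lem}

\begin{proof}
The integral in \eqref{local} is $\sum\psi(f(k))$, where $f(k)$ is the value of $\varphi_j$ when $\varphi_i=k$. It has $O(\lambda_i\ell/\e+1)$ terms. We have
\[
\frac{d\varphi_j}{d\varphi_i}=\frac{L_j}{L_i}\Bigl(\frac{X_i}{X_j}\Bigr)^2 .
\]
It takes time $\asymp\e/\lambda_i$ for $\varphi_i$ to increase by one. In that time $\log(X_i/X_j)$ changes by an amount $\asymp|W|\e/\lambda_i$ of fixed sign. By \eqref{var}, $\log(L_j/L_i)$ changes by only $O(\e(\e/\lambda_i+\e)/\eta)=O(\eta\e/\lambda_i)$. For large $C_0$, Lemma \ref{vdc} therefore applies with $\Lambda=r\e\lambda_j/\lambda_i^2$ and gives \eqref{local}. (When $\Lambda\ge1$, count the terms.)

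By \eqref{near} and Gronwall's inequality, $W=a\cos\vartheta+O(\e)$, where $\vartheta$ is the angle of an averaged orbit. The set $|a\cos\vartheta|\le2C_0\eta$ consists of $O(1)$ intervals of length $O(\eta/a)$, so it contributes $O(\lambda_i\eta^{-2}/a+1)$ terms. The rest splits into $O(1)$ intervals for each dyadic $r$ with $\eta\lesssim r\lesssim1$. Summing \eqref{local} over these gives
\[
O\bigl(((\lambda_i\lambda_j)^{1/3}+\lambda_i\lambda_j^{-1/2})\eta^{-2}+\log(1/\eta)\bigr).
\]
This proves the second assertion for $g=1$. The general case follows by parts.
\end{proof}

\paragraph{Step 2: Summation over the particles.}
We claim that
\begin{equation}\label{dA}
|\Delta A|\lesssim\min\{\e,\eta^4/a\}.
\end{equation}
Consider $A_1$. By \eqref{var}, $\Delta A_1=2\sum_{\iota_j=1}\mu_j\lambda_j\Delta L_j+O(\e^2)$, which is $O(\e)$. If $j$ is not moderate, then $\lambda_j\e\le\eta^4(1+\lambda_j^2)$, so these $j$ contribute $O(\eta^4)$. By \eqref{exact}, what remains is
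\[
-8\e^2\sum_{\substack{j\text{ moderate}\\ \iota_j=1}}\ \sum_{i\ne j}\iota_i\mu_i\mu_jK_{ij},\qquad K_{ij}=\lambda_j\int L_i\frac{X_j}{X_i}\psi_j\,dN_i .
\]
Terms of size $O(\Pi_{ij})$ are acceptable, because $\e^2\sum\mu_i\mu_j\Pi_{ij}\lesssim\eta^4/a$.

If $\lambda_i<\eta$, then \eqref{count} gives $|K_{ij}|\lesssim\lambda_j/\eta$. Otherwise particle $i$ has $O(\lambda_i/\e)$ collisions. With $g=X_j/X_i$ we then obtain
\[
K_{ij}=\lambda_i\lambda_j\int g\psi_j\,dN_i+O(\lambda_i\lambda_j)=-\lambda_i\lambda_j\int g\psi_j\,d\psi_i+O(\lambda_i^2+\lambda_j^2),
\]
where the second equality uses \eqref{ibp} with weight $g\omega_i/L_j$. There are three cases.
\begin{itemize}
\item If $\lambda_i>1/\eta$, integrate by parts. As $\Var\psi_j\lesssim\lambda_j/\e$, the main term is $O(\lambda_i\lambda_j^2/\e)=O(\lambda_i^2\lambda_j^2\eta^{-2})$.
\item If $i$ is moderate and on the right, use Lemma \ref{pair}.
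\item If $i$ is moderate and on the left, then $g=1$ and $K_{ji}$ also occurs in the sum. Since $\psi_j\,d\psi_i+\psi_i\,d\psi_j=d(\psi_i\psi_j)$, we have $K_{ij}+K_{ji}=O(\lambda_i^2+\lambda_j^2)$.
\end{itemize}
This proves \eqref{dA}.

\paragraph{Step 3: Accumulation of the errors.}
Initially $A_i\ge2\kappa^3-O(\e)$. While $A_1,A_2\ge\kappa^3$, \eqref{close} gives $X_i\gtrsim1$, and so $|A(\tau)-A(0)|\lesssim\e(1+\tau)$. Thus the preceding steps apply for $\tau\le\eta^{-2}$. By \eqref{near}, \eqref{dA} and Gronwall's inequality,
\[
|z(k+s)-\Phi^sz(k)|\lesssim\min\{\e,\eta^4/a_k\}\qquad(0\le s\le1),
\]
where $a_k=a(z(k))$. Telescoping with Lemma \ref{lip} gives, for $1\le\tau\le\eta^{-2}$,
\begin{equation}\label{tele}
\sup_{\tau'\le\tau}|z(\tau')-\Phi^{\tau'}z(0)|\lesssim\sum_{k\le\tau}(1+a_k\tau)\min\{\e,\eta^4/a_k\}\lesssim\e\tau+\eta^4\tau^2 .
\end{equation}
The point $z(0)$ is within $O(\e)$ of $(X(0),W(0),\bar A)$, which costs another $O(\e\tau)$. Finally, \eqref{close} and \eqref{var} give $|s_j-\bar s_j|\lesssim\e\tau+s_j(0)|X-\bar X|$. Squaring and summing with weights $m_j$ proves the upper bound in Theorem \ref{main} for $\tau\le\eta^{-2}$. For all $\tau$, conservation of energy bounds $\|h\|$ and $\|\bar h\|$, which covers the remaining range.

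In Theorem \ref{heat} we have $a(z(0))\gtrsim1$, and $a^2=2(\mathcal E-\min U_A)+O(\e^2)$. So $a\gtrsim1$ while $A$ stays in a fixed small neighborhood of $A(0)$. Until it leaves, \eqref{dA} gives $|A(\tau)-A(0)|\lesssim\eta^4(1+\tau)$. With \eqref{close}, this proves the theorem for $\tau\le c\eta^{-4}$. For larger $\tau$ it is trivial. \qed

\section{Proof of the lower bound}\label{lower}

We work at energy $\mathcal E=1/2$, with $A$ near $(1/8,1/8)$. Then $X$ is near $1/2$ and $E_i$ is near $1/4$, as admissibility requires. Since $\mathcal D$ increases with time, it suffices to prove
\begin{equation}\label{goal}
\mathcal D\gtrsim\e\tau\quad(1\le\tau\le c/\eta),\qquad \mathcal D\gtrsim\eta^4\tau^2\quad(C/\eta\le\tau\le c/\eta^2)
\end{equation}
for some constants $c,C>0$.

\subsection{The linear term}

Fix a gas and a value of $h(0)$ as above, with $W(0)>0$ and all $s_j(0)>0$. A collision changes $W$ by $\asymp\e$, which settles bounded $\tau$. Now start the left particles with positive velocities, either all at $X/3$ or all at $2X/3$. The two resulting values of $z(0)$ have the same $A_2$, the same averaged energy up to $O(\e^2)$, and values of $A_1$ that differ by $\asymp\e$. At fixed energy $\partial T/\partial A_1\ne0$, by \eqref{period} below. So after $n\le c/\e$ periods of one of them, the two orbits $\Phi^\tau z(0)$ differ in $X$ by $\asymp n\e$. As $a\gtrsim1$, the sum in \eqref{tele} is $O(\eta^4n^2)$. For $n\le c/\eta$ the two actual motions therefore differ by $\gtrsim n\e$. They have the same $\bar h$, so the first part of \eqref{goal} follows.

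\subsection{A resonant system with four gas particles}

Take particles $1,3$ on the left and $2,4$ on the right. With $\e$ fixed, let $m_3,m_4\to0$, keeping $m_3s_3^2X_3^2=B_1$ and $m_4s_4^2X_4^2=B_2$ at time $0$. By \eqref{var}, $\mu_3L_3^2\to B_1$ and $\mu_4L_4^2\to B_2$. Substituting $dN_j=d\varphi_j-d\psi_j$ in \eqref{exact} shows that their contribution to $W$ is $-\int U_B'(X)\,d\tau+o(1)$, uniformly for $\tau\le\eta^{-2}$.

Call the system consisting of the piston, particles $1,2$ and the potential $U_B(X)$ the \emph{reduced system}. Consider a finite piece of one of its orbits whose collisions are transversal and occur at distinct times. By Gronwall's inequality and induction over the collisions, its $X(\tau)$ is a uniform limit of those of the four-particle systems. These all have the same $\bar X$. It therefore suffices to find such an orbit with $|X-\bar X|$ as large as \eqref{goal} demands.

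In the reduced system put $A_i=B_i+\mu_iL_i^2$. We will have $\mu_i,L_i\asymp1$. The potential adds $2\e\iota_jX_j\psi_jU_B'\,d\tau$ to $dL_j$. This has variation $O(\e\ell)$, and by \eqref{ibp} its integral against a weight $g$ is $O(\e^2\|g\|_{BV})$. Thus Lemmas \ref{basic} and \ref{pair} remain valid.

For $L=(L_1,L_2)$, consider the averaged orbit of energy $1/2$. Let $T(L)$ be its period, and put
\[
\Omega_i(L)=\oint\omega_i\,d\tau,\qquad G=\Omega_1-\Omega_2,\qquad D=\mu_1^{-1}\partial_{L_1}-\mu_2^{-1}\partial_{L_2}.
\]

\begin{lem}\label{param}
There are $B_1,B_2>0$, a quadratic irrational $\chi\in(0,1/4)$ and, for each small $\e$, numbers $\mu_i,L_i^*\asymp1$ with $\mu_1+\mu_2<1$, such that the following hold at $L=L^*$.
\begin{enumerate}
\item[(a)] The averaged orbit is independent of $\e$, has positive amplitude, and has $A$ as close to $(1/8,1/8)$ as we wish. The ratio $\omega_1/\omega_2$ is $1$ at its right turning point and $1+\chi$ at its left turning point.
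\item[(b)] $G\in\e\mathbb Z$ and $D\Omega_1=D\Omega_2=D^2G=0$.
\item[(c)] $|DT|\asymp1$ and $|\partial\Omega_2/\partial L_2|\asymp1$.
\end{enumerate}
\end{lem}

The proofs of this lemma and of Lemmas \ref{coef} and \ref{one} are in Section \ref{app}. The conditions have the following purpose. By (a), $L$ receives a kick of size $\eta^4$ in the direction $D$ at the right turning point. By (b), the resonant phase $\varphi_1-\varphi_2$ returns to almost the same value, even after $L$ has moved, so the kicks add up. By (c), this changes the period.

\subsection{A choice of coordinates and the return map}

Write $L=L^*+\e(\sigma/\mu_1,(\rho-\sigma)/\mu_2)$, where $|\sigma|\le1/\eta$ and $|\rho|\le3$. Parametrize the averaged orbit by $x$, where $dx=\omega_2\,d\tau$ and $x=0$ at the right turning point. The left turning point is at $x=\Omega_2/2$. Set
\[
\Theta(x,L)=\int_0^x\Bigl(\frac{\omega_1}{\omega_2}-1\Bigr)dx .
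\]
This function is odd in $x$, and its second derivative $\Theta''$ in $x$ is $-\bar W$ times a factor $\asymp1$.

A \emph{section} is a part of the energy level on which $X$ and the sign of $W$ are fixed and $|W|\gtrsim\eta$. Transition maps between sections preserve the symplectic volume $\prod_j dy_j\,d(dy_j/dt)$. In the coordinates $(\varphi_1,\varphi_2,L)$ its density is $4+O(\e/|W|)$. Orbits with simultaneous collisions form a null set, which we discard. The \emph{reference orbit} of a point in a section is the averaged orbit of energy $1/2$ with the same $X$, $L$, phases and direction of motion.

Let $X_0$ be the bottom of the well for $L^*$, and let $\Sigma=\{X=X_0,\ W>0\}$. It corresponds to $x=x_0(L)\in(-\Omega_2/2,0)$. On $\Sigma$ use the coordinates $p=(\alpha,\beta,\sigma,\rho)$, where
\[
\alpha=\varphi_1-\varphi_2-\Theta(x_0,L)/\e,\qquad \beta=\varphi_2-x_0/\e\pmod 1 .
\]
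Let $F$ be the return map. For a small constant $c_0$ put
\[
\B=\{|\alpha-\tfrac14|\le c_0,\ |\sigma|\le c_0/\eta,\ |\rho|\le1\}.
\]
We write $\E$ for the mean over $\B$ with respect to the invariant volume. It is comparable to the Lebesgue mean.

During one revolution, let $\theta_k$ be the value of $\varphi_1-\varphi_2$ at the collision $\varphi_2=k$. On the reference orbit this collision occurs at $x_k=\e(k-\beta)$, and the corresponding value is $\bar\theta_k=\alpha+\Theta(x_k,L)/\e$. For a weight $w(x)$ with $\|w\|_{C^1}\lesssim1$ define
\[
f[w]=\e\sum_kw(x_k)\psi(\theta_k).
\]
By Lemma \ref{pair}, $f[w]=O(\eta)$.

\begin{lem}\label{return}
There are weights independent of $p$, with $w_\alpha(0)=w_\rho(0)=0$ and $w_\sigma(0)\asymp1$, such that on $\B$ the point $p'=Fp$ is given, up to errors $O(\eta^2)$, by
\begin{align*}
\alpha'&=\alpha+f[w_\alpha],& \beta'&=\beta+\gamma(\sigma',\rho')+f[w_\beta],\\
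\sigma'&=\sigma+f[w_\sigma],& \rho'&=\rho+f[w_\rho].
\end{align*}
Here $\gamma=\Omega_2/\e$ satisfies $|\partial_\rho\gamma|\asymp1$ and $\partial_\sigma\gamma=O(\eta^2)$. The return time is $T(L)+O(\eta^4)$. The sequence $\theta_k-\bar\theta_k$ is $O(\eta)$ and has increments $O(\eta^4)$.
\end{lem}

\begin{proof}
We have $\psi_1\,dN_2+\psi_2\,dN_1=\psi_1\,d\varphi_2+\psi_2\,d\varphi_1-d(\psi_1\psi_2)$. Hence \eqref{exact} and \eqref{ibp} give, for $\|g\|_{BV}\lesssim1$ and $i=1,2$,
\begin{equation}\label{dL}
\mu_i\int g\,dL_i=8\e^2\iota_i\mu_1\mu_2\int gX_1X_2\,\omega_{3-i}\,\psi_1\,dN_2+O(\e^2).
\end{equation}
Let $Z=(X,P,L,\e\varphi_1,\e\varphi_2)$, and let $\bar Z$ be the reference orbit. Initially they differ by $O(\e^2)$. By \eqref{near}, $Z$ solves the integrated averaged equations up to an additive term $\mathcal R(\tau)$. Its $L$ components are $L(\tau)-L(0)$, and its other components are $O(\e^2)$. By \eqref{dL} and Lemma \ref{pair}, $\mathcal R=O(\eta^4)$, so $Z-\bar Z=O(\eta^4)$. The same bound holds when the orbits are compared at equal values of $\varphi_2$. This proves the last two assertions.

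Replacing the weight in \eqref{dL} by its value at $x_k$ on the orbit $L^*$ changes it by $O(\eta^2)$. Taking $g=1$ gives the formulas for $\sigma'$ and $\rho'$, with
\[
w_\sigma=8\mu_1\mu_2X_1X_2\omega_2,\qquad w_\rho=8\mu_1\mu_2X_1X_2(\omega_2-\omega_1).
\]

Let $\mathcal I(Z)$ be the value of $\e(\varphi_1-\varphi_2)$ when the averaged orbit through $Z$ is at the right turning point of the current revolution. This is a smooth first integral along the revolution, so $\nabla\mathcal I(\bar Z)$ solves the adjoint variational equation. Linearizing about $\bar Z$, and integrating the $O(\e^2)$ components of $\mathcal R$ by parts, we get
\[
\Delta\mathcal I(Z)=\int\partial_L\mathcal I(\bar Z)\cdot dL+O(\e^2).
\]
The left side is $\e(\alpha'-\alpha)-G(L')+O(\e^2)$. By Lemma \ref{param}(b), $\nabla G(L^*)=0$ and
\[
G(L')/\e=G(L^*)/\e+O\bigl(\e(1+|\sigma'|)+\e^2|\sigma'|^3\bigr)=O(\eta^2)\pmod1 .
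\]
Now \eqref{dL} gives the formula for $\alpha'$. At the right turning point $P=0$ we have $\mathcal I=\e(\varphi_1-\varphi_2)$ for all nearby $L$, so $w_\alpha(0)=0$. The same argument with $\e\varphi_2$ gives $\beta'$. The bounds on $\gamma$ follow from Lemma \ref{param}(b) and (c).
\end{proof}

Next we expand $f[w]$ in Fourier modes. Fix a smooth even function $\phi$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Let
\[
\psi^{(H)}(x)=\sum_m\phi(m/H)\hat\psi(m)e(mx),\qquad \psi_Q=\psi^{(2Q)}-\psi^{(Q)}\quad(Q=1,2,4,\dots).
\]
The coefficients of $\psi_Q$ are $O(1/Q)$ and are supported on $|m|\asymp Q$. Since $\psi^{(H)}$ is a convolution of $\psi$ with an even Schwartz kernel of mass one,
\begin{equation}\label{trunc}
|\psi(x)-\psi^{(H)}(x)|\lesssim(1+H\operatorname{dist}(x,\mathbb Z))^{-2}.
\end{equation}

For a large constant $C_1$, call the intervals $|x|<C_1\eta$ and $|x-\Omega_2(L^*)/2|<C_1\eta$ the right and left \emph{cores}. Let $\J$ be their complement in $[x_0(L^*),x_0(L^*)+\Omega_2(L^*)]$. Define
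\[
c_{ml}=\int_\J w(x)\,e\Bigl(\frac{m\Theta(x,L)+lx}{\e}\Bigr)dx,\qquad
f_Q[w]=\sum_m\sum_{0<|l|\le|m|}\hat\psi_Q(m)\,c_{ml}\,e(m\alpha+l\beta).
\]

\begin{lem}\label{coef}
For $m\ne0$ we have $|c_{m0}|\lesssim\eta/|m|$, and $|c_{ml}|\lesssim\e/|l|$ if $|l|>|m|$. For $|m|\lesssim1/\eta$ we have $\sum_{l\ne0}|c_{ml}|^2\lesssim\e$. If $w(0)=0$, then $|c_{m0}|\lesssim\eta^2/|m|$ and
\begin{equation}\label{weighted}
\sum_{0<|l|\le|m|}|m/l|\,|c_{ml}|^2\lesssim\e\qquad(|m|\lesssim1/\eta).
\end{equation}
These bounds also hold for integrals over subintervals of $\J$.
\end{lem}

\begin{lem}\label{one}
If $c_0$ is small, then on $\B$
\[
f[w]=w(0)\bigl(v(\alpha,\sigma)+O(\e^{1/2})\bigr)+\sum_{Q\le1/\eta}f_Q[w]+\mathrm{err},\qquad \E|\mathrm{err}|\lesssim\eta^2 .
\]
Here $-v\asymp\eta$, and $v$ has Lipschitz constants $O(1)$ in $\alpha$ and $O(\e^{1/2})$ in $\sigma$.
\end{lem}

Put $\tilde v=w_\sigma(0)v$, and measure the fluctuation in one revolution by
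\[
\mathcal N=\e^{1/2}+|f[w_\alpha]|+|f[w_\beta]|+|f[w_\rho]|+|f[w_\sigma]-\tilde v| .
\]
As with $w_\alpha$, the proof of Lemma \ref{return} gives $w_\beta(0)=0$. By Parseval's identity, $\E|f_Q[w]|^2\lesssim\e/Q$. So $\mathcal N\le\mathcal N_1+\mathcal N_2$ with $\mathcal N_i\ge0$, $\E\mathcal N_1^2\lesssim\e$ and $\E\mathcal N_2\lesssim\eta^2$. Since also $\mathcal N\lesssim\eta$, we have $\mathcal N^2\lesssim\mathcal N_1^2+\eta\mathcal N_2$. Thus
\begin{equation}\label{noise}
\E\mathcal N^2\lesssim\e .
\end{equation}

\subsection{Argument for persistent drift}

We need an orbit that stays in $\B$ for $\asymp\eta^{-2}$ revolutions. Adding up \eqref{noise} gives only $\eta^{-3/2}$, so we need cancellation between revolutions. Write $p_k=F^kp$, and let $\B_N$ be the set where $p_0,\dots,p_{N-1}\in\B$. Invariance of the volume gives
\begin{equation}\label{inv}
\E[1_{\B_N}\,\Psi\circ F^k]\le\E[1_{\B_{N'}}\Psi]\qquad(\Psi\ge0,\ k+N'\le N).
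\end{equation}
Below, $N,N',Q$ are powers of two not exceeding $1/\eta$, and $f_Q=(f_Q[w_\alpha],f_Q[w_\rho])$.

\paragraph{Step 1: Cancellation along a model orbit.}
Let
\[
\bar p_k=\bigl(\alpha,\ \beta+k\gamma(\sigma,\rho),\ \sigma+k\tilde v(\alpha,\sigma),\ \rho\bigr).
\]
We claim that for $n\le1/\eta$, $|\delta|\le1$ and $|\nu|\le4$,
\begin{equation}\label{model}
\E\Bigl|\sum_{k<n}\partial^\nu f_Q(\bar p_k+\delta)\Bigr|^2\lesssim Q^{2|\nu|}\,\frac{\e n}Q .
\end{equation}
Differentiating $c_{ml}$ in $\sigma$ or $\rho$ multiplies its weight by $m$ times a function bounded in $C^1$. So every derivative of $f_Q$ has the same form as $f_Q$, with a factor $O(Q)$ for each differentiation. It suffices to treat $\nu=0$.

Use Parseval's identity in $\beta$. For fixed $\alpha,\sigma$, the $l$th coefficient of the sum is $\sum_kh_k(\rho)e(kl\gamma(\sigma,\rho))$, where $h_k$ is the $l$th coefficient of $f_Q((\alpha,\cdot,\sigma+k\tilde v,\rho)+\delta)$. Divide $[-1,1]$ into intervals $I$ of length $1/|l|\gtrsim1/Q$. For any smooth $g$ and any constants $u_k$,
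\[
\sup_I|g|^2\lesssim Q\int_I(|g|^2+Q^{-2}|g'|^2),\qquad \int_I\Bigl|\sum_ku_ke(kl\gamma)\Bigr|^2d\rho\lesssim\frac1{|l|}\sum_k|u_k|^2 .
\]
The second inequality holds because $|\partial_\rho\gamma|\asymp1$. Apply the first in the argument of $h_k$, with the exponentials frozen, and then the second. This gives
\[
\int_{-1}^1\Bigl|\sum_kh_ke(kl\gamma)\Bigr|^2d\rho\lesssim\frac Q{|l|}\sum_k\int_{-1}^1(|h_k|^2+Q^{-2}|h_k'|^2)\,d\rho .
\]
Integrate in $\sigma$, and in the $k$th term take $\sigma+k\tilde v$ as the new variable. The Jacobian is $1+O(\eta^{1/2})$. Enlarge the range of the new variable to $|\sigma|\le2c_0/\eta$, integrate in $\alpha$ over the whole circle, and use Parseval's identity again. Summing over $l$ with \eqref{weighted} proves \eqref{model}.

\paragraph{Step 2: Comparison with the actual orbit.}
On $\B_N$ let $u=(u_k)_{k<N}$ be the sequence of increments of $(\alpha_k,\rho_k)$. Let $K\ge1$ be the least number such that
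\begin{equation}\label{K}
\E\,1_{\B_N}[u]\le K\sqrt{\e N}\qquad\text{for all dyadic }N\le1/\eta .
\end{equation}
We will show that $K\lesssim1$. Put $\delta_k=p_k-\bar p_k$, lifting the angles according to Lemma \ref{return}. Then $\delta_0=0$, and the bounds on $\gamma$ and $v$ give
\[
|\delta_{k+1}-\delta_k|\lesssim|\alpha_k-\alpha_0|+|\rho_k-\rho_0|+\mathcal N(p_k).
\]
Here we used $|\sigma_k-\sigma_0|\lesssim1$. Call the block $[0,N)$ \emph{$Q$-good} if
\[
\Bigl(N\sum_{0<k<N}|\delta_k-\delta_{k-1}|^2\Bigr)^{1/2}\le1/Q .
\]
By \eqref{noise}, \eqref{inv} and \eqref{K}, the left side times $1_{\B_N}$ has mean $O(K\e^{1/2}N^{3/2})$. So the part of $\B_N$ where the block is bad has probability
\begin{equation}\label{bad}
\lesssim(N/N_Q)^{3/2},\qquad N_Q=(KQ)^{-2/3}\eta^{-1}.
\end{equation}
On a good block, Lemma \ref{stable} and \eqref{model} give $[f_Q(p_k)]\le\Psi_{N,Q}(p)$, where $\E\Psi_{N,Q}^2\lesssim\e N/Q$.

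\paragraph{Step 3: A splitting into good blocks.}
Define goodness of a dyadic subinterval of $[0,N)$ by restarting the model orbit at its first point. Blocks of length one are good. For each $Q$, partition $[0,N)$ into maximal $Q$-good dyadic blocks. A block of length $N'<N$ is used only if its parent is bad. By Cauchy--Schwarz, \eqref{inv} and \eqref{bad},
\begin{align*}
\E\,1_{\B_N}[f_Q(p_k)]&\lesssim\sqrt{\frac{\e N}Q}+\sum_{N'<N}\frac N{N'}\sqrt{\frac{\e N'}Q}\,\min\bigl\{1,(N'/N_Q)^{3/4}\bigr\}\\
&\lesssim\sqrt{\frac{\e N}Q}+N\sqrt{\frac\e{QN_Q}}=\sqrt{\frac{\e N}Q}+N\eta^2K^{1/3}Q^{-1/6}.
\end{align*}
Sum over $Q$. The errors in Lemmas \ref{return} and \ref{one} add $O(N\eta^2)$, and $N\eta^2\le\sqrt{\e N}$. Hence $\E\,1_{\B_N}[u]\lesssim K^{1/3}\sqrt{\e N}$. By minimality $K\lesssim K^{1/3}$, so $K\lesssim1$.

\paragraph{Step 4: Selection of an orbit.}
Let $\frac12\B$ and $\frac14\B$ be the concentric boxes obtained by shrinking the ranges of $\alpha,\sigma,\rho$. These coordinates change by $O(\eta)$ in each revolution, so we can fix $N\asymp1/\eta$ with $\frac12\B\subset\B_N$. Let $n_*=c_1\eta^{-2}$, and consider
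\[
\sum_{0\le j\le n_*/N}1_{\B_{(j+1)N}}\bigl|(\alpha,\rho)_{(j+1)N}-(\alpha,\rho)_{jN}\bigr|+\frac1\eta\sum_{0\le k\le n_*}1_{\B_{k+1}}\mathcal N(p_k)^2 .
\]
By \eqref{noise}, \eqref{inv} and \eqref{K}, its mean is $O(c_1)$. It is therefore $O(c_1)$ at some $p\in\frac14\B$. Also $|\sigma_k-\sigma_0|\lesssim k\eta$ while the orbit is in $\B$. If $c_1$ is small, induction on $j$ shows that $p_{jN}\in\frac12\B$ for $j\le n_*/N$. Thus this orbit stays in $\B$ up to step $n_*$. By Cauchy--Schwarz,
\[
\sigma_n-\sigma_0=\sum_{k<n}\tilde v(p_k)+O(\sqrt{n\eta})\qquad(n\le n_*),\qquad -\tilde v\asymp\eta .
\]

Let $\tau_n$ be the $n$th return time. The period $\bar T$ of the solution of \eqref{avg} is $T(L(0))+O(\e)$. By Lemma \ref{return},
\[
\tau_n-n\bar T=\e\,DT(L^*)\sum_{k<n}(\sigma_k-\sigma_0)+O(n\e).
\]
Hence $|\tau_n-n\bar T|\asymp\eta^4n^2$ for $C/\eta\le n\le n_*$. Now $X(\tau_n)=X_0=\bar X(n\bar T)$, and $\bar X$ crosses $X_0$ with speed $\asymp1$. For $C/\eta\le n\le c/\eta^2$ with $c$ small, we conclude that
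\[
|X(\tau_n)-\bar X(\tau_n)|\gtrsim\eta^4n^2 .
\]
As $\tau_n\asymp n$, this is the second part of \eqref{goal}. \qed

\section{Appendix to Section \ref{lower}}\label{app}

\paragraph{Proof of Lemma \ref{param}.}
Regard the area $S$ of Section \ref{flow} as a function of $(\mathcal E,A)$, and write $S_i=\partial S/\partial A_i$. Then
\[
T=\partial S/\partial\mathcal E,\qquad \Omega_i=-L_iS_i,\qquad G=-\tfrac12DS .
\]
Put $A_{1,2}=(1+b\pm d)/8$ and $X=(1+\zeta)/2$, so that
\[
2U_A=\frac{(1+b)(1+\zeta^2)-2d\zeta}{(1-\zeta^2)^2}.
\]
At $\mathcal E=1/2$ the function $\tilde S=2\sqrt3\,S/\pi$ is analytic and even in $d$. We claim that
\begin{equation}\label{series}
\tilde S=-b+\tfrac13d^2+\tfrac7{24}b^2-\tfrac{17}{36}bd^2+\tfrac{65}{648}d^4+O(|b|^3+d^6).
\end{equation}
For $d=0$, set $u=-b/(1+b)$. Then $2S=\sqrt{1+b}\oint\sqrt{u-3\zeta^2-5\zeta^4-\cdots}\,d\zeta$, so $\tilde S=\sqrt{1+b}\,(u-\frac5{24}u^2+\cdots)$. This gives the coefficients of $b$ and $b^2$. The orbit reduces to the equilibrium $\zeta$ when $b=3\zeta^2$ and $d=3\zeta+\zeta^3$. There $T=\pi\sqrt{(1-\zeta^2)/3}$ and $S_i=-T/(2X_i^2)$, so
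\[
\tilde S=0,\qquad \tilde S_b=-(1+\zeta^2)(1-\zeta^2)^{-3/2}=-1-\tfrac52\zeta^2+\cdots .
\]
The second identity gives the coefficient of $bd^2$, and the first then gives those of $d^2$ and $d^4$. Since $S$ is homogeneous of degree $1/2$ in $(\mathcal E,A)$, Euler's identity yields
\begin{equation}\label{period}
T=\frac\pi{\sqrt3}\Bigl(1-\frac b{12}-\frac{d^2}{36}+O(b^2+d^4)\Bigr).
\end{equation}

Now take $(\zeta,d)$ as small parameters, and determine $b=O(\zeta^2+d^2)$ by requiring that $\zeta$ be a turning point. In the $A$ plane let
\[
\xi=\frac{((1+\zeta)^2,\,-(1-\zeta)^2)}{8(1+\zeta^2)},\qquad\text{so that}\qquad \partial_\xi=\partial_d+\frac{2\zeta}{1+\zeta^2}\,\partial_b .
\]
To first order in $(\zeta,d)$, \eqref{series} gives
\[
\tfrac14\tilde S_{1,2}=-1\pm\tfrac23d,\qquad \tfrac14\partial_\xi\tilde S_{1,2}=\pm\tfrac23+\tfrac76\zeta-\tfrac{17}{18}d,\qquad \partial_\xi^3\tilde S=\tfrac{65}{27}d-\tfrac{17}3\zeta .
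\]
For $\lambda>0$ define $L_i^*$, $\mu_i$ and $B_i$ by
\[
L_i^*=\lambda|\xi_i|,\qquad \mu_iL_i^{*2}=-\frac{\xi_iS_i}{2\,\partial_\xi S_i},\qquad B_i=A_i-\mu_iL_i^{*2}.
\]
At $\zeta=d=0$ we have $\mu_iL_i^{*2}=3/32<1/8$, so $\mu_i,B_i>0$ nearby. By construction $\omega_1=\omega_2$ at the turning point $\zeta$. Moreover $DA=2\lambda\xi$ and $D^2A_i=2/\mu_i$. It follows that $D\Omega_1=D\Omega_2=0$ and
\[
\frac{D^3\tilde S}{8\lambda^3}=\partial_\xi^3\tilde S-3\sum_i\frac{\xi_i(\partial_\xi\tilde S_i)^2}{\tilde S_i}=\tfrac53\zeta-\tfrac{13}{27}d+O(\zeta^2+d^2).
\]
By the implicit function theorem, $D^2G=0$ along a curve $d=\frac{45}{13}\zeta+O(\zeta^2)$.

On this curve the bottom of the well is at $\frac{15}{13}\zeta+O(\zeta^2)$. So for small $\zeta<0$ the amplitude is positive and $\zeta$ is the right turning point. By \eqref{period}, $\partial_\xi T=-\frac\pi{\sqrt3}\cdot\frac{14}{39}\zeta+O(\zeta^2)\ne0$. The derivative $\partial\Omega_2/\partial L_2$ is a fixed nonzero multiple of $\tilde S_2+2\mu_2L_2^{*2}\tilde S_{22}$, which tends to $-4+\frac3{16}\cdot20\ne0$ as $\zeta\to0$.

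The number $\chi$ is positive, is continuous in $\zeta$, and tends to $0$ with $\zeta$. Fix a small $\zeta<0$ for which it is a quadratic irrational. Finally, $G$ is a positive multiple of $\lambda$, and $\mu_i$ is a multiple of $\lambda^{-2}$. For a large fixed $\lambda_0$ we can choose $\lambda\in[\lambda_0,\lambda_0+1]$ with $G\in\e\mathbb Z$. \qed

\paragraph{Proof of Lemma \ref{coef}.}
We use \eqref{tests} throughout. Let $r_0$ and $r_1$ be the distances from $x$ to the right and left turning points. Since $L-L^*=O(\eta^2)$ and $C_1$ is large, on $\J$ we have
\[
\Theta'\asymp r_0^2,\qquad \chi-\Theta'\asymp r_1^2,\qquad |\Theta''|\asymp\min(r_0,r_1).
\]
If $|l|>|m|$, then $|m\Theta'+l|\ge|l|/2$, which gives the bound $\e/|l|$. For $l=0$, the zone $r_0\asymp r$ contributes $O(\e/(|m|r^2))$, with an extra factor $r$ if $w(0)=0$. Summing over dyadic $r\gtrsim\eta$ gives both bounds on $c_{m0}$.

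Let $0<|l|\le|m|\lesssim1/\eta$, and put $d_0=|l/m|$, $d_1=|l/m+\chi|$. Because $\chi$ is a quadratic irrational, both are $\gtrsim m^{-2}\gtrsim\eta^2$. Let $d_i$ be the smaller one. We claim that
\[
|c_{ml}|\lesssim(\e/|m|)^{1/2}d_i^{-1/4}.
\]
If $d_i\gtrsim1$, use the first derivative test near the turning points and the second elsewhere. If $d_i$ is small, the second derivative test gives this bound on the zone $r_i\asymp d_i^{1/2}$. The zone $r_i\ll d_i^{1/2}$ contributes $O(\e/(|m|d_i))$, and each dyadic zone $r_i\asymp r\gg d_i^{1/2}$ contributes $O(\e/(|m|r^2))$. These are acceptable since $d_i\gtrsim\eta^2$. If $i=0$ and $w(0)=0$, the same computation gains a factor $d_0^{1/2}$. The two square sum estimates now follow from $\sum_{0<|l|\le|m|}(d_0^{-1/2}+d_1^{-1/2})\lesssim|m|$. \qed

\paragraph{Proof of Lemma \ref{one}.}
Adding or removing $O(1/\eta)$ bounded terms changes $f[w]$ by $O(\eta^2)$, so we may do this freely.

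\emph{The left core.} It contains $O(\eta^{-2})$ terms, and $\theta_{k+1}-\theta_k=\chi+O(\eta^2)$ there. Choose a convergent of $\chi$ with denominator $q\asymp1/\eta$. Any $q$ consecutive $\theta_k$ lie within $O(1/q)$ of $q$ equally spaced points of the circle, so the sum of $\psi$ over them is $O(1)$. Every partial sum is thus $O(1/\eta)$, and the left core contributes $O(\eta^2)$.

\emph{The right core and the function $v$.} Put $x=\eta y$ and $Y=\eta^{-1/4}$. Since $\Theta$ is odd, Taylor's formula gives, for $|y|\le Y$,
\[
\alpha+\Theta/\e=u(y)+O(\eta|y|+\eta^2|y|^5),\qquad u(y)=\alpha+b_1\eta\sigma y+b_3y^3,
\]
with constants $b_1=O(1)$ and $b_3\asymp1$. For small $c_0$, whenever $u$ is within $1/8$ of an integer we have $|y|\gtrsim1$ and $u'\asymp y^2$. Hence, for $Y'\ge1$,
\begin{equation}\label{sub}
\operatorname{meas}\{|y|\le Y':\operatorname{dist}(u(y),\mathbb Z)\le\delta\}\lesssim\delta Y'.
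\end{equation}
In the right core $\theta_k=u(x_k/\eta)+O(\eta)$, the mesh in $y$ is $\eta^2$, and $u$ crosses $O(1)$ integers. So this core contributes $w(0)\int_{|x|<C_1\eta}\psi(\alpha+\Theta/\e)\,dx+O(\eta^2)$. Define
\[
v(\alpha,\sigma)=\eta\int_{-Y}^Y\psi(u(y))\,dy .
\]
By \eqref{sub}, its Lipschitz constants are $O(\eta Y)$ in $\alpha$ and $O(\eta^2Y^2)=O(\e^{1/2})$ in $\sigma$.

Integration by parts shows that the range $|y|\ge Y_0\ge1$ contributes $O(Y_0^{-2})$ to $v/\eta$. So, for small $c_0$ and $\e$, $v/\eta$ is as close as we wish to
\[
\int_{\mathbb R}\psi(\tfrac14+b_3y^3)\,dy=-\frac1{6b_3^{1/3}}\int_0^\infty\operatorname{sgn}(\cos2\pi s)\,s^{-2/3}\,ds .
\]
The last integral is an alternating series with decreasing terms, whose first term is positive. Thus $-v\asymp\eta$.

\emph{High modes on $\J$.} We show that the modes $Q>1/\eta$ contribute $O(\eta^2)$ in mean. It suffices to do this on each cell of $\B$ in which $\sigma$ ranges over a unit interval. Cut $\J$ into intervals whose lengths are comparable to their distance $r$ from the nearer turning point. There are $O(1)$ of them for each dyadic $r\gtrsim\eta$. For $Q=R/\eta$ with $1<R\le1/\eta$, cut each of them into $\lceil R^{1/2}\rceil$ equal pieces, of length $\ell\asymp rR^{-1/2}$.

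Turn the endpoints of the pieces into sections, using the averaged orbit at the center of the cell, and using $\Sigma$ for the two outer ends. Within the cell $L$ varies by $O(\e)$, so an interior section is crossed within $O(\e/r)=O(\eta^2)$ of its nominal value of $x$. The actual collisions between these sections therefore agree with $\{k:x_k\in\J\}$ up to $O(1/\eta)$ terms in all. By invariance of the volume, the distribution of $(\varphi_1,\varphi_2,L)$ at each section is at most a constant times the uniform distribution on $\mathbb T^2$ times a slightly enlarged cell.

On one piece, compare the orbit with the reference orbit of its entry point. Their values of $P$ differ initially by $O(\e^2/r)$. By \eqref{local}, \eqref{dL} and Gronwall's inequality, they stay within $O(\Xi)$ of each other, where
\[
\Xi=\eta^4\ell+\e^{3/2}r^{-1/2}.
\]
The exit times differ by $O(\Xi/r)=O(\e)$. So the piece has $N+O(1)$ collisions, where $N\asymp\ell/\e$ depends only on $L$ at entry. The differences $\delta_k$ between $\theta_k$ and its local reference value $\tilde\theta_k$ start at $O(\Xi)$ and have increments $O(\Xi)$. Moreover
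\[
N\Xi\lesssim\eta/R+\eta^{3/2}R^{-1/2}\lesssim1/Q .
\]

Fix $L$ at entry. Then $\tilde\theta_k=\theta+g(k+s)$, where $(\theta,s)$ is uniform on $[0,1)^2$ and $|g''|\asymp\e r$. By Parseval's identity and \eqref{tests}, for $n\le N$ and $|m|\asymp Q$,
\[
\int_0^1\Bigl|\sum_{k<n}e(mg(k+s))\Bigr|^2ds=\sum_l\Bigl|\int_0^ne(mg(y)-ly)\,dy\Bigr|^2\lesssim N+\frac1{Q\e r}.
\]
Indeed, $O(1+NQ\e r)$ values of $l$ lie within distance $1$ of the range of $mg'$, and each contributes $O(1/(Q\e r))$. The others contribute $O(1)$ in total. By orthogonality in $\theta$, Lemma \ref{stable} applies to $\psi_Q(\tilde\theta_k+\delta)$ with $b\asymp1/Q$ and $V\lesssim Q^{-1}(N+1/(Q\e r))$. Summing over pieces and modes, the mean contribution to $f[w]$ is
\[
\lesssim\e\sum_{R,r}R^{1/2}(V^{1/2}+1)\lesssim\e\sum_{R,r}\bigl(\eta^{-1}r^{1/2}R^{-1/4}+(\eta rR)^{-1/2}+R^{1/2}\bigr)\lesssim\eta^2 .
\]
There remains $\psi-\psi^{(H)}$ with $H\asymp\eta^{-2}$. On the finest pieces $\theta_k=\tilde\theta_k+O(1/H)$, and $\tilde\theta_k$ is uniform. By \eqref{trunc} each term has mean $O(1/H)$, so this remainder also contributes $O(\eta^2)$.

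\emph{Low modes on $\J$.} Let $Q\le1/\eta$, and return to the reference orbit from $\Sigma$. As a function of $(\alpha,\beta)$, the sum $\e\sum_{x_k\in\J}w(x_k)\psi_Q(\bar\theta_k)$ has Fourier coefficients $\hat\psi_Q(m)c_{ml}$. By Lemma \ref{coef}, this sum and its partial sums have mean square $O(\e/Q+\eta^2/Q^3)$. On each component of $\J$, apply Lemma \ref{stable} to
\[
g_k(\delta)=\e\bigl(\psi_Q(\bar\theta_k+\delta)-\psi_Q(\bar\theta_k)\bigr),\qquad b\asymp\eta,\qquad V\lesssim(Q\eta)^2(\e/Q+\eta^2/Q^3).
\]
The sequence $\delta_k=\theta_k-\bar\theta_k$ is allowed, by Lemma \ref{return}. So replacing $\theta_k$ by $\bar\theta_k$ costs, in mean, $\sum_{Q\le1/\eta}O(\eta^{5/2}Q^{1/2}+\eta^2Q^{-1/2})=O(\eta^2)$.

After this replacement, the terms $0<|l|\le|m|$ give $\sum f_Q[w]$. The terms $|l|>|m|$ have $L^2$ norm $O(\e)$. By the two bounds on $c_{m0}$, the terms $l=0$ give $w(0)\int_\J\psi(\alpha+\Theta/\e)\,dx+O(\eta^2)$. Join this integral to the one over the right core. Integration by parts bounds the range $|x|>\eta Y$ by $O(\e/(\eta Y)^2)=O(\e^{1/2})$. On $|x|\le\eta Y$ the phase is $u(y)+O(\eta^{3/4})$, so by \eqref{sub} that range gives $v+O(\eta^{7/4}Y)=v+O(\e^{1/2})$. \qed

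\end{document}
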